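\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\ca}{{\mathcal A}}
\newcommand{\cah}{\widehat{\mathcal A}}
\newcommand{\ce}{{\mathcal E}}
\newcommand{\bR}{\mathbb R}
\newcommand{\na}{\nabla}
\newcommand{\ve}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\pf}[1]{\medskip\noindent{\it Proof of #1.}\ }
\newcommand{\step}[1]{\medskip\noindent{\it Step} #1.\ }
\newcommand{\done}{\hfill$\square$\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Gauss's law and the partition of energy\\ in SU(2) gauge theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

The Coulomb field of a static charge solves the Yang--Mills equations at
every value of the coupling constant $g$, but at large $g$ it does not have
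the least energy. Mandula \cite{Ma} found the instability, and competing
configurations were studied by Sikivie and Weiss \cite{SW1,SW2}, by Jackiw,
Jacobs and Rebbi \cite{JJR} and by Jackiw and Rossi \cite{JR}. A non-abelian
field carries charge of its own, so it can screen the source at a price in
magnetic energy. Taubes \cite{T} determined this price for a uniformly charged
ball. Outside the ball, the electric and magnetic energies of a minimizer are
both of order $g$, and a definite fraction of the magnetic energy lies within
distance $O(1/g)$ of the ball. This article gives a short proof of that result,
Theorem 1 of \cite{T}.

The setting is as follows. Give $su(2)$ the norm with
$|\tau|^2=-2\,{\rm trace}(\tau\tau)$, and fix an orthonormal basis
$\tau^1,\tau^2,\tau^3$ in which the bracket is the cross product. An
$su(2)$-valued 1-form $A$ on $\bR^3$ has the magnetic field
$B_A=*(dA+A\wedge A)$ and the covariant derivative $\na_Au=du+[A,u]$. Write $r$
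for the distance to the origin and $L^p_k$ for the Sobolev space with $k$
derivatives in $L^p$. Let $\ca$ consist of those $A$ that are locally of class
$L^2_1$, vanish for $r\le1$, are smooth for $r>1$ and have $B_A\in L^2$.

The charge density $\rho$ equals $3(4\pi)^{-1}\tau^1$ on the unit ball and zero
elsewhere. Let $\Psi_A$ be the solution of $\na_A^*\na_A\Psi_A=\rho$ with
$\Psi_A\in L^6$ and $\na_A\Psi_A\in L^2$. The energy of $A$ is
\begin{equation}\label{energy}
\ce(A)=\tfrac12\,g^{-2}\int|B_A|^2+\tfrac12\,g^2\int|\na_A\Psi_A|^2 .
\end{equation}
Unmarked integrals are over $\bR^3$. The energy is unchanged by the gauge
transformation $A\mapsto h^*A=h^{-1}Ah+h^{-1}dh$ when $h:\bR^3\to SU(2)$ is
locally of class $L^2_2$ and equals $1$ on the unit ball. The Coulomb solution
is $A=0$. Its potential is $\Psi_0=\psi_0\tau^1$, where
$\psi_0=(8\pi)^{-1}(3-r^2)$ for $r\le1$ and $\psi_0=(4\pi r)^{-1}$ for $r\ge1$.

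\begin{theorem}\label{main}
For every $g>0$, the functional $\ce$ attains its infimum on $\ca$. If
$g^2\le2\pi$, the only minimizers are the gauge transforms of the Coulomb
solution. If $g^2>6\pi$, the Coulomb solution is not a minimizer. There is a
constant $c$, independent of $g$, such that for all $g^2>6\pi$,
\begin{equation}\label{inf}
g^2(40\pi)^{-1}+c^{-1}g\ \le\ \inf_{\ca}\ce\ \le\ g^2(40\pi)^{-1}+cg ,
\end{equation}
and every minimizer $A$ obeys
\begin{itemize}
\item $g^2(20\pi)^{-1}\le g^2\int_{r\le1}|\na_A\Psi_A|^2$.
\item $c^{-1}g\le g^2\int_{r\ge1}|\na_A\Psi_A|^2\le cg$.
\item $g^{-2}\int|B_A|^2\le cg$.
\item $|\Psi_A|<|\Psi_0|$ everywhere, and $|\Psi_A|\le cg^{-1/2}r^{-1}$ for
$r\ge2$.
\end{itemize}
Finally, let $g_1$ be any coupling at which the Coulomb solution is not a
minimizer. There is a constant $c_1$, depending only on $g_1$, such that for
all $g\ge g_1$ every minimizer obeys
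\begin{equation}\label{layer}
c_1^{-1}g\ \le\ g^{-2}\int_{1\le r\le1+c_1/g}|B_A|^2 .
\end{equation}
\end{theorem}

The statement differs from the one printed in \cite{T} in three places. First,
the range $g^2\le2\pi$ enlarges the range $g^2\le\sqrt2\,\pi$ given there.
Second, the first point restores a factor $g^2$ that is missing from its right
side in \cite{T}. Third, \eqref{layer} is stated in \cite{T} with a single
constant for all $g^2>6\pi$, although the argument given for it, in the proof
of Proposition 15 there, assumes that $g$ is large. The next result shows that
the hypothesis on $g_1$ in Theorem \ref{main} is the exact one.

\begin{proposition}\label{sharp}
Suppose that the Coulomb solution is a minimizer at the coupling $g_0$. If
$g_n\to g_0$ and $A_n$ is a minimizer at the coupling $g_n$, then
$\int|B_{A_n}|^2\to0$.
\end{proposition}

There are thus two cases at $g^2=6\pi$. If the Coulomb solution is not a
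minimizer there, then the choice $g_1^2=6\pi$ gives \eqref{layer} exactly as
printed in \cite{T}. If it is a minimizer there, then the printed form of
\eqref{layer} is false as $g^2$ decreases to $6\pi$, and Theorem \ref{main}
gives the largest ranges on which one constant suffices. Which case occurs is
not decided here. Proposition \ref{sharp} is not used in the proof of Theorem
\ref{main}. The second theorem of \cite{T}, which describes the minimizer in an
axially symmetric subclass, is neither used nor reproved.

The proof in \cite{T} passes through that subclass. Its trial potential
vanishes along an axis, and so the upper bound needs an angular cutoff, an
eigenvalue estimate and a chain of comparison problems. Its lower bounds use a
family of model problems at large $g$ and a separate argument at small $g$. The
proof below works with the electric field, subject only to Gauss's law. A
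trial pair in two colors then solves Gauss's law exactly and has no electric
field outside a thin shell. In the other direction, the single inequality of
Lemma \ref{shell} gives the small $g$ assertion and the lower bounds in
\eqref{inf}, in the second point and in \eqref{layer}.

Several of the ideas are borrowed. The variational principle in Section a is
Thomson's principle from electrostatics. Its Yang--Mills form, and the idea of
screening a source with the commutator term in Gauss's law, go back to
\cite{SW1,SW2,JJR}. The thickness $1/g$, the use of a radial test function in
the radial gauge, and the use of the maximum principle in Section d come from
\cite{T}. Lemma \ref{unstable} recovers Mandula's threshold by a dual version
of the computation in \cite[Lemma 3]{T}. The same electric energy appears in
recent work on the stability of matter \cite{RSS}, but I know of no proof of
Taubes's theorem other than his own.

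Sections a--d contain all of the estimates. Section e proves that a minimizer
exists, which is asserted in \cite{T} without an argument. It uses two
standard theorems of Uhlenbeck. Section f assembles the pieces.

\section*{a) A reformulation by means of Gauss's law}

Define $\cah$ in the same way as $\ca$, but without the requirement of
smoothness. For $A\in\cah$, let $H_A$ be the space of $su(2)$-valued functions
$u\in L^6$ with $\na_Au\in L^2$. Since $|d|u||\le|\na_Au|$, the Sobolev
inequality makes $H_A$ a Hilbert space with norm $\|\na_Au\|_2$. Cutting off
and mollifying shows that the smooth functions of compact support are dense in
it. Say that an $su(2)$-valued 1-form $E\in L^2$ \emph{obeys Gauss's law for
$A$} if $\na_A^*E=-{\rm div}\,E-\sum_i[A_i,E_i]$ equals $\rho$, that is, if
\begin{equation}\label{gauss}
\int\langle E,\na_Au\rangle=\int\langle\rho,u\rangle
\qquad\text{for all }u\in H_A .
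\end{equation}
By the Riesz representation theorem there is a unique $\Psi_A\in H_A$ for which
$E_A=\na_A\Psi_A$ obeys this law. Thus $\ce$ is defined on $\cah$. Taking
$u=\Psi_A$ in \eqref{gauss} gives $\int\langle E,E_A\rangle=\int|E_A|^2$. Hence
\begin{equation}\label{thomson}
2\ce(A)\le g^{-2}\int|B_A|^2+g^2\int|E|^2
\qquad\text{whenever $E$ obeys Gauss's law for $A$.}
\end{equation}

Write $E_0=d\psi_0\,\tau^1$ for the Coulomb field. Suppose that $A$ vanishes
for $r\le R$ and that $E$ obeys Gauss's law for $A$. Testing both $E$ and $E_0$
against $u=\max(\psi_0-\psi_0(R),0)\,\tau^1$ gives
\begin{equation}\label{orth}
\int_{r\le R}\langle E-E_0,E_0\rangle=0 .
\end{equation}
The case $R=1$ shows that every $A\in\cah$ obeys
\begin{equation}\label{inside}
\int_{r\le1}|E_A|^2\ge\int_{r\le1}|E_0|^2=(20\pi)^{-1}.
\end{equation}
The rest of the energy is measured by the two numbers
$$
M=\int|B_A|^2\qquad\text{and}\qquad X=4\pi\int_{r\ge1}|E_A|^2 .
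$$
The Coulomb solution has $M=0$ and $X=1$. By \eqref{inside},
\begin{equation}\label{split}
2\ce(A)\ \ge\ g^2(20\pi)^{-1}+g^{-2}M+g^2(4\pi)^{-1}X ,
\end{equation}
with equality when $A=0$.

\section*{b) An inequality for shells}

The following lemma says that the electric field can be small outside the ball
only if the magnetic field is large near the ball. For $0<s<1$, let $M_s$ be
the integral of $|B_A|^2$ over the shell $U=\{1\le r\le(1-s)^{-1}\}$.

\begin{lemma}\label{shell}
If $A\in\cah$ and $0<s<1$, then
\begin{equation}\label{key}
s\ \le\ X\,(1+\pi^{-1}s^3M_s).
\end{equation}
\end{lemma}

\pf{Lemma \ref{shell}}
Put $R=(1-s)^{-1}$. Let $\phi$ equal $s$ on the unit ball, $r^{-1}-R^{-1}$ on
$U$, and zero for $r\ge R$. Then $\int|d\phi|^2=4\pi s$, and on $U$,
\begin{equation}\label{phi}
(r-1)\,\phi=(1-r^{-1})(1-rR^{-1})\le s^2 .
\end{equation}

Suppose first that $A$ is smooth and vanishes near the unit ball. Parallel
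transport along rays gives a gauge in which $A$ has no $dr$ component. View $A$
in this gauge as a path $a(r)$ of 1-forms on the unit sphere, with $a(1)=0$.
Then $|A|=r^{-1}|a|$ and $|B_A|\ge r^{-1}|\partial_ra|$. Let $\|\cdot\|$ be the
$L^2$ norm on the unit sphere. By \eqref{phi} and Hardy's inequality,
$$
\int\phi^2|A|^2\ \le\ s^4\int_1^R\frac{\|a\|^2}{(r-1)^2}\,dr
\ \le\ 4s^4\int_1^R\|\partial_ra\|^2\,dr\ \le\ 4s^4M_s .
$$
Take $u=\phi\,\tau^1$ in this gauge. Then
$|\na_Au|^2\le|d\phi|^2+\phi^2|A|^2$, and $\na_Au$ is supported in $U$. So
\eqref{gauss} and the Cauchy--Schwarz inequality give
$$
s^2=\Big(\int\langle\rho,u\rangle\Big)^2
\le\int_U|E_A|^2\int|\na_Au|^2\le\frac{X}{4\pi}\,(4\pi s+4s^4M_s),
$$
which is \eqref{key}.

For general $A$, dilate and mollify to obtain smooth forms $A'$ that vanish
near the unit ball and tend to $A$ in $L^2_1(r\le R)$. Use in \eqref{gauss} the
function $u$ constructed from $A'$. As $|u|\le1$, one has
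$|\na_Au-\na_{A'}u|\le|A-A'|$. Also $B_{A'}\to B_A$ in $L^2(U)$, because
$L^2_1\subset L^4$. The same inequality therefore holds in the limit. \done

\section*{c) Two trial fields}

Both upper bounds come from \eqref{thomson}. Let $e_1,e_2,e_3$ be the standard
basis of $\bR^3$, and put $\xi_j=r^{-1}(e_j\times x)\cdot dx$. This 1-form is
orthogonal to $dr$ and has $|\xi_j|^2=1-x_j^2/r^2$. Its product with any
function of $r$ is divergence free.

\begin{lemma}\label{screen}
There is a constant $K$ such that $2\inf_\ca\ce\le g^2(20\pi)^{-1}+Kg$ for all
$g\ge1$.
\end{lemma}

\pf{Lemma \ref{screen}}
Set $\om=\xi_2\tau^2+\xi_3\tau^3$. The reason for using two colors is that
$|\om|^2=1+x_1^2/r^2$ never vanishes. Each component $\om_i$ is orthogonal to
$\tau^1$, and so
\begin{equation}\label{triple}
\sum_i[\om_i,[\tau^1,\om_i]]=|\om|^2\tau^1 .
\end{equation}
Fix a smooth function $f$ with compact support in $(0,1)$ and
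$\int_0^1f^2=1$, and put $q(t)=\int_t^\infty f^2$. With $t=g(r-1)$, define
$$
A=g\,f(t)\,|\om|^{-2}\om ,\qquad
E=q(t)E_0-(4\pi r^2)^{-1}f(t)\,[\tau^1,\om] .
$$
The second term of $E$ is divergence free, and $A$ is orthogonal to $dr$. By
\eqref{triple},
$$
-{\rm div}\,E=\rho-\frac{gf^2}{4\pi r^2}\,\tau^1,\qquad
-\sum_i[A_i,E_i]=\frac{gf^2}{4\pi r^2}\,\tau^1 .
$$
Thus $E$ obeys Gauss's law for $A$. On the unit ball, $A=0$ and $E=E_0$. Both
$A$ and $E$ vanish for $r\ge1+1/g$. The shell in between has volume $O(1/g)$,
and there $|E|=O(1)$ and $|B_A|=O(g^2)$. Now apply \eqref{thomson}. \done

\begin{lemma}\label{unstable}
If $g^2>6\pi$, then $\inf_\ca\ce<\ce(0)$.
\end{lemma}

\pf{Lemma \ref{unstable}}
Let $a=r^{-1}f(r)\,\xi_3$, where $f$ is smooth with compact support in
$(1,\infty)$. Let $\phi$ be the decaying solution of $-\Delta\phi=\psi_0|a|^2$.
It is invariant under rotations about the $x_3$ axis, so $d\phi$ is orthogonal
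to $a$. Define
$$
A=\ve\,a\,\tau^2,\qquad
E=d(\psi_0-\ve^2\phi)\,\tau^1-\ve\,\psi_0\,a\,\tau^3 .
$$
Then $-{\rm div}\,E=\rho-\ve^2\psi_0|a|^2\tau^1$ and
$-\sum_i[A_i,E_i]=\ve^2\psi_0|a|^2\tau^1$, so Gauss's law holds. Since
$\int\langle d\psi_0,d\phi\rangle=\int\psi_0^2|a|^2$, the inequality
\eqref{thomson} reads
\begin{align*}
2\ce(A)-2\ce(0)
&\le\ve^2\int\big(g^{-2}|da|^2-g^2\psi_0^2|a|^2\big)+O(\ve^4)\\
&=\frac{8\pi\ve^2}{3g^2}\int_1^\infty\big(f'^2+(2-\lambda)r^{-2}f^2\big)\,dr
+O(\ve^4),
\end{align*}
where $\lambda=(g^2/4\pi)^2>9/4$. The substitution $f=r^{1/2}v(\ln r)$ turns
the last integral into $\int_0^\infty(v'^2-(\lambda-\frac94)v^2)\,dt$. This is
negative when $v$ is a sufficiently stretched bump function. Fix such a $v$ and
take $\ve$ small. \done

\section*{d) The size of $\Psi_A$}

The pointwise assertions of Theorem \ref{main} hold because $|\Psi_A|$ is
subharmonic outside the ball.

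\begin{lemma}\label{point}
If $A\in\cah$ and $\ce(A)<\ce(0)$, then $|\Psi_A|<\psi_0$ everywhere, and
$|\Psi_A|\le2X^{1/2}r^{-1}$ for $r\ge2$.
\end{lemma}

\pf{Lemma \ref{point}}
Write $\Psi=\Psi_A$. The equation for $\Psi$ bounds $|\Delta\Psi|$ by a
multiple of $|\rho|+|A||\na\Psi|+(|\na A|+|A|^2)|\Psi|$, which is locally in
$L^{3/2}$. So $\Psi$ is locally in $L^{3/2}_2\subset L^3_1$. Then $\Delta\Psi$
is locally in $L^p$ for all $p<2$, and $\Psi$ is continuous.

Use $u=\chi\Psi(|\Psi|^2+\ve^2)^{-1/2}$ in \eqref{gauss}, with $\chi\ge0$ a
test function, and let $\ve\to0$. The result is Kato's inequality
$-\Delta|\Psi|\le|\rho|$. Thus $|\Psi|-\psi_0$ is subharmonic on $\bR^3$. It
lies in $L^6$, so averaging over large balls shows that it is nowhere positive.
If it vanishes at one point, then it vanishes identically. In that case
$|E_A|\ge|d|\Psi||=|E_0|$ and so $\ce(A)\ge\ce(0)$, contrary to the hypothesis.

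Next, functions $y=O(1/r)$ obey Hardy's inequality
$\int_1^\infty y^2\,dr\le4\int_1^\infty r^2y'^2\,dr$. Applied to $|\Psi|$ along
rays, it gives $\int_{r\ge1}r^{-2}|\Psi|^2\le X/\pi$. Since $|\Psi|$ is
subharmonic for $r>1$, the mean value inequality on balls of radius $1$ gives
$|\Psi|^2\le27(4\pi^2)^{-1}X\le X$ on the sphere $r=2$. The maximum principle
then bounds $|\Psi|$ by $2X^{1/2}r^{-1}$ outside this sphere. \done

\section*{e) The existence of a minimizer}

This section applies the direct method. It uses the following two theorems of
Uhlenbeck about $su(2)$-valued 1-forms on $\bR^3$ that are locally of class
$L^2_1$. The first is \cite[Theorem 1.5]{U}, in the form for non-compact
manifolds given in \cite[Theorem A$'$]{W}. The second is \cite[Theorem 1.3]{U}.
\begin{itemize}
\item[(U1)] If $\int|B_{A_n}|^2$ is bounded, then after passing to a
subsequence there are maps $h_n:\bR^3\to SU(2)$, locally of class $L^2_2$, such
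that $h_n^*A_n$ converges weakly in $L^2_1$ on every ball.
\item[(U2)] Given $A$, each sufficiently small ball $V$ about a given point
carries an $L^2_2$ map $h:V\to SU(2)$ with $d^*(h^*A)=0$ and
$\|h^*A\|_{L^2_1(V)}\le C_V\|B_A\|_{L^2(V)}$.
\end{itemize}
Below, $SU(2)$ is identified with the unit quaternions. Recall that in
dimension 3 the space $L^2_2$ is an algebra of continuous functions, and that
multiplication by any of its elements is bounded on $L^2_1$.

\begin{proposition}\label{exist}
The functional $\ce$ attains its infimum on $\cah$, and every minimizer is a
gauge transform of an element of $\ca$.
\end{proposition}

\pf{Proposition \ref{exist}}
There are three steps.

\step1
This step finds a minimizer in $\cah$. Apply (U1) to a minimizing sequence
$A_n$. On the unit ball $dh_n=h_n\,(h_n^*A_n)$, so $h_n$ is bounded in $L^2_2$
there. A subsequence converges there, weakly and uniformly, to some $h$. Extend
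$h$ to a locally $L^2_2$ map $\bR^3\to SU(2)$ as follows: take a
quaternion-valued extension, divide by its norm on a slightly larger ball, and
compose with a diffeomorphism of $\bR^3$ onto that ball which fixes the unit
ball pointwise. After replacing $h_n$ by $h_nh^{-1}$, one has $h_n\to1$ on the
unit ball. The weak limit $A$ of $h_n^*A_n$ therefore vanishes there, and
$h_n^{-1}\rho h_n\to\rho$ uniformly.

The forms $h_n^*A_n$ converge strongly in $L^4$ on every ball, so their
magnetic fields converge weakly to $B_A$. Along a subsequence,
$h_n^{-1}E_{A_n}h_n$ converges weakly in $L^2$ to some $E$. For smooth $u$ of
compact support, \eqref{gauss} passes to the limit, so $E$ obeys Gauss's law
for $A$. It follows that $A\in\cah$ and that
\begin{equation}\label{lsc}
\int|B_A|^2\le\liminf\int|B_{A_n}|^2,\qquad
\int|E_A|^2\le\int|E|^2\le\liminf\int|E_{A_n}|^2 .
\end{equation}
Thus $A$ is a minimizer.

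\step2
This step proves that any minimizer $A$ is smooth in local gauges where $r>1$.
Let $a\in L^2_1$ have compact support in $r>1$. The space $H_{A+ta}$ does not
depend on $t$, and its inner product is a polynomial in $t$. So $\ce(A+ta)$ is
differentiable, and the vanishing of its derivative at $t=0$ says that
$$
\int\langle B_A,*d_Aa\rangle=g^4\int\langle E_A,[a,\Psi_A]\rangle .
$$
Combine this with $\na_A^*\na_A\Psi_A=0$ on a ball in $r>1$, in the gauge
provided by (U2). The pair $v=(A,\Psi_A)\in L^2_1$ then solves a system
\begin{equation}\label{system}
\Delta v=Q(v,\na v)+C(v),
\end{equation}
where $Q$ is bilinear and $C$ is cubic, both with constant coefficients. The
right side is in $L^{3/2}$, so $v$ is locally in $L^{3/2}_2\subset L^3_1$. The
right side is then locally in $L^p$ for all $p<3$, and the usual bootstrap
shows that $v$ is smooth.

\step3
This step joins the local gauges by the smoothing device of Meyers and Serrin
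\cite{MS}. Choose a locally finite cover of $\{r>1\}$ by balls $V_i$, with
$L^2_2$ maps $h_i$ for which $h_i^*A$ is smooth on $V_i$. Let $\chi_i$ be a
subordinate partition of unity with compact supports. Each $h_j^{-1}h_i$
carries one smooth connection to another, and so is smooth. Choose smooth
quaternion-valued approximations $m_i$ to $h_i^{-1}$, so close that the $L^2_2$
norms of the terms of the series
$$
k=1+\sum_i\chi_i\,(h_im_i-1)
$$
have a small sum. Then $k-1\in L^2_2(\bR^3)$, $k$ never vanishes, and $k=1$ on
the unit ball. On $V_j$, the function $h_j^{-1}k=\sum_i\chi_ih_j^{-1}h_im_i$ is
smooth. So $h=k/|k|$ is a gauge transformation, and
$h^*A=(h_j^{-1}h)^*(h_j^*A)$ is smooth on every $V_j$. Thus $h^*A\in\ca$. \done

\section*{f) The proofs of Theorem \ref{main} and Proposition \ref{sharp}}

What remains of Theorem \ref{main} is to make three choices of $s$ in
\eqref{key}.

\pf{Theorem \ref{main}}
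Proposition \ref{exist} provides a minimizer in $\ca$, and Lemma
\ref{unstable} shows that the Coulomb solution is not one when $g^2>6\pi$. Let
$A$ be any minimizer.

Suppose that $g^2\le2\pi$, and let $s\to1$ in \eqref{key}. This gives
$1-X\le M/(\pi+M)$. By \eqref{split},
$$
0\ \ge\ 2\ce(A)-2\ce(0)\ \ge\ M\Big(g^{-2}-\frac{g^2}{4\pi(\pi+M)}\Big).
$$
The right side is positive unless $M=0$, so $A$ is flat. By (U2) and the simple
connectivity of $\bR^3$, it has the form $h^{-1}dh$. This $h$ is constant on
the unit ball and can be taken to equal $1$ there. Thus $A$ is a gauge
transform of the Coulomb solution.

Suppose next that $g>1$. Lemma \ref{screen} and \eqref{split} give
\begin{equation}\label{upper}
M\le Kg^3\qquad\text{and}\qquad X\le4\pi K/g .
\end{equation}
The choice $s=1/g$ in \eqref{key} then gives
\begin{equation}\label{lower}
X\ge(1+K/\pi)^{-1}g^{-1}.
\end{equation}
Lemma \ref{screen}, \eqref{split} and \eqref{lower} prove \eqref{inf}. The
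first three points of the theorem are \eqref{inside}, \eqref{upper} and
\eqref{lower}. When $g^2>6\pi$, the fourth follows from Lemmas \ref{unstable}
and \ref{point} together with \eqref{upper}.

To prove \eqref{layer}, note that $g_1^2>2\pi$, and fix $A_1$ with
$\ce(A_1)<\ce(0)$ at the coupling $g_1$. The number $g^{-2}(\ce(A_1)-\ce(0))$
is non-increasing in $g$. Write its value at $g_1$ as $-\eta/(8\pi)$, with
$\eta>0$. For $g\ge g_1$, the inequality $\ce(A)\le\ce(A_1)$ and \eqref{split}
give $X\le1-\eta$. Now choose $s=2X/(1+X)$ in \eqref{key}. By \eqref{upper},
the outer radius of the shell is
$$
\frac1{1-s}=1+\frac{2X}{1-X}\le1+\frac{8\pi K}{\eta\,g},
$$
while
$$
M_s\ \ge\ \frac{\pi}{s^3}\,\frac{1-X}{1+X}\ \ge\ \frac{\pi\eta}{16X^3}
\ \ge\ \frac{\pi\eta}{16(4\pi K)^3}\,g^3 .
$$
This is \eqref{layer}. \done

\pf{Proposition \ref{sharp}}
Work at the coupling $g=g_0$. At its own coupling, $A_n$ has at most the
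Coulomb energy. So both integrals in \eqref{energy} are bounded along the
sequence, and $A_n$ is a minimizing sequence at $g_0$. Given any subsequence,
Step 1 of Section e produces a further subsequence and a minimizer $A$ that
obeys \eqref{lsc}. The total energies converge, so
$\int|B_{A_n}|^2\to\int|B_A|^2$ along it. It is thus enough to prove that $A$
is flat.

Put $e=E_A-E_0$. Gauss's law says that $\na_A^*e=\sum_i[A_i,(E_0)_i]$. By
\eqref{orth},
\begin{equation}\label{scale}
0=2\ce(A)-2\ce(0)
=g^{-2}\int|B_A|^2+g^2\int|e|^2+2g^2\int_{r\ge1}\langle E_0,e\rangle .
\end{equation}
Define $A'_i(x)=\frac12A_i(x/2)$ and $e'_i(x)=\frac14e_i(x/2)$. The form $A'$
vanishes for $r\le2$, and the components of $E_0$ are homogeneous of degree
$-2$ for $r\ge1$. Hence $E_0+e'$ obeys Gauss's law for $A'$. Apply
\eqref{thomson} to this pair, and use \eqref{orth} with $R=2$. This bounds
$2\ce(A')-2\ce(0)$ by one half of the right side of \eqref{scale}, which is
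zero. So $A'$ is also a minimizer in $\cah$.

Smooth solutions of an elliptic system with real analytic nonlinearity are real
analytic \cite{Mo}. Applied to \eqref{system}, this shows that the gauge
invariant function $|B_{A'}|^2$ is real analytic on $\{r>1\}$. It vanishes for
$1<r<2$, and so it vanishes everywhere. Thus $A'$ is flat, and so is $A$. \done

\end{document}
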